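\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{definition}{DEFINITION}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ev}{{}^{\mathcal E}\!}
\newcommand{\Od}{{}^{\mathcal O}\!}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}[1]{\medskip\noindent\textsf{PROOF#1.} }
\newcommand{\done}{\hfill Q.E.D.\medskip}

\begin{document}
\title{\textbf{ON THE ROOTS OF H.\,WEYL AND H.\,MINKOWSKI POLYNOMIALS:\\ ELEMENTARY PROOFS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hfill\begin{minipage}{38ex}\footnotesize
\emph{Simplex sigillum veri}: the simple is the seal of the true.
(The motto of Herman Boerhaave.)
\end{minipage}

\bigskip
We give short proofs of V.\,Katsnelson's theorems on the roots of the Weyl and
Minkowski polynomials of convex sets. The central step is an energy inequality
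for a forced oscillator. It also settles the index $p=3$, which he left open.

\section{THE POLYNOMIALS OF A CONVEX SET\\ AND OF ITS BOUNDARY SURFACE.}

The terminology is that of \cite{Ka1}. Let $B^n$ be the unit ball of $\R^n$,
let $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$ be its volume, and let
$Q^n=[-1,1]^n$. A convex set with interior points is called \textsf{solid}.
For $V\subset\R^n$ we write $V\times0^q$ for the same set placed in
$\R^{n+q}$. The set $V\times0=V\times0^1$ is the \textsf{squeezed cylinder}
over $V$.

\begin{definition}
For a compact convex set $V\subset\R^n$, Steiner's formula
\[
M_V(t)=\mathrm{Vol}_n(V+tB^n)=\sum_{k=0}^n m_k(V)\,t^k,\qquad t\ge0,
\]
defines the \textsf{Minkowski polynomial} $M_V$.
\end{definition}

\begin{definition}
For a compact convex set $V\subset\R^{n+1}$, solid or not, put
$k_{2l}=(2l+1)!!\,m_{2l+1}(V)$. The \textsf{Weyl polynomials} of the
$n$-dimensional surface $\partial V$, of index $p=1,2,\dots$ and of infinite
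index, are
\begin{equation}\label{W}
W^p_{\partial V}(t)=\sum_{l=0}^{[n/2]}
\frac{k_{2l}\,t^{2l}}{(p+2)(p+4)\cdots(p+2l)},\qquad
W^\infty_{\partial V}(t)=\sum_{l=0}^{[n/2]}k_{2l}\,t^{2l}.
\end{equation}
\end{definition}

When $\partial V$ is smooth and $t>0$ is small,
$\omega_pt^pW^p_{\partial V}(t)$ is the volume of the tube of radius $t$ around
$\partial V$ in $\R^{n+p}$. This explains the name; only \eqref{W} is used below.

We denote the even and odd parts of a function $P$ by
\[
\Ev P(t)=\tfrac12\big(P(t)+P(-t)\big),\qquad
\Od P(t)=\tfrac12\big(P(t)-P(-t)\big).
\]
In this notation
\begin{equation}\label{odd}
t\,W^1_{\partial V}(t)=\Od M_V(t).
\end{equation}

For a solid $V\subset\R^n$ the cross-sectional measures
$\mu_k=m_k(V)/\binom nk$ are positive and obey the Alexandrov--Fenchel
inequalities
\begin{equation}\label{AF}
\mu_k^2\ge\mu_{k-1}\mu_{k+1},\qquad 1\le k\le n-1.
\end{equation}
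See \cite{Sch}, Sections 5.1 and 7.3. These inequalities enter only in
Section~\ref{Low}.

\section{STATEMENT OF THE MAIN RESULTS.}

The main results of \cite{Ka1} form a group of seven theorems, Theorems
2.1--2.7 there (see also the later version \cite{Ka2}). We prove all seven and
keep their numbers.

\paragraph{Two classes of polynomials.}
\begin{definition}
A polynomial is \textsf{dissipative} if each of its roots has negative real
part. It is \textsf{conservative} if each of its roots is simple and lies on
the imaginary axis.
\end{definition}

\begin{theorem}\label{T1}
If $M_V$ is dissipative, then $W^1_{\partial V}$ is conservative.
\end{theorem}

This is proved in Section \ref{Tools}.

\paragraph{Small dimensions.}
\begin{theorem}\label{T2}
For $n\le9$, every solid compact convex set in $\R^n$ has a dissipative
Minkowski polynomial.
\end{theorem}

\begin{theorem}\label{T3}
Let $2\le n\le5$ and let $V\subset\R^{n+1}$ be a solid compact convex set. Then
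$W^p_{\partial V}$ is conservative for $p=1,2,\dots,\infty$.
\end{theorem}

In \cite{Ka1}, Theorem \ref{T2} is obtained for $n\le5$ from the
Routh--Hurwitz determinants. For this range see also \cite{HH1}, where the
observation is traced to B.\,Teissier. The range $n\le9$ is due to M.\,Henk and
M.\,A.\,Hern\'andez Cifre \cite{HH2}, and by \cite{HHS} the inequalities
\eqref{AF} alone give no more. Section \ref{Low} contains a proof without
determinants.

\paragraph{Balls, cubes and their squeezed cylinders.}
\begin{theorem}\label{T4}
Let $n\ge1$.
\begin{enumerate}
\item The polynomials $M_{B^n}(t)$, $M_{Q^n}(t)$ and $t^{-1}M_{Q^n\times0}(t)$
have only negative roots.
\item The polynomial $t^{-1}M_{B^n\times0}(t)$ is dissipative. For $n\ge2$ it
has non-real roots.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T5}
Let $n\ge1$.
\begin{enumerate}
\item The polynomials $W^p_{\partial B^{n+1}}$, $W^p_{\partial Q^{n+1}}$ and
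$W^p_{\partial(Q^n\times0)}$ are conservative for $p=1,2,\dots,\infty$.
\item The polynomial $W^p_{\partial(B^n\times0)}$ is conservative for
$p=1,2,3,4$.
\end{enumerate}
\end{theorem}

These statements go slightly beyond \cite{Ka1}. There the non-real roots in
Theorem \ref{T4} are found only for large $n$, and $p=3$ is missing from
Statement~2 of Theorem \ref{T5}.

\paragraph{Negative results.}
Consider the ellipsoids
\[
E_{n,q,\varepsilon}=\{(x,y)\in\R^n\times\R^q:\ |x|^2+\varepsilon^{-2}|y|^2\le1\}.
\]

\begin{theorem}\label{T6}
For each integer $p\ge5$ and all $n\ge N(p)$, the polynomial
$W^p_{\partial(B^n\times0)}$ has a root off the imaginary axis.
\end{theorem}

\begin{theorem}\label{T7}
Let $p$ and $q$ be positive integers.
\begin{enumerate}
\item If $q\ge5$, $n\ge N(q)$ and $0<\varepsilon\le\varepsilon(n,q)$, then
$M_{E_{n,q,\varepsilon}}$ has a root with positive real part.
\item If $q$ is odd, $p+q\ge6$, $n\ge N(p,q)$ and
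$0<\varepsilon\le\varepsilon(n,p,q)$, then $W^p_{\partial E_{n,q,\varepsilon}}$
has a root off the imaginary axis.
\end{enumerate}
\end{theorem}

\paragraph{The family which carries the difficulty.}
All the assertions about spherical cylinders and ellipsoids reduce to one
family of polynomials. For $n\ge1$ and \emph{real} $q\ge0$ put
\begin{equation}\label{F}
F_{n,q}(t)=\sum_{k=0}^n\binom nk\gamma_k\,t^k,\qquad
\gamma_k=\gamma_k(q)=
\frac{\Gamma(\frac q2+1)\,\Gamma(\frac k2+1)}{\Gamma(\frac{k+q}2+1)}.
\end{equation}

\begin{theorem}\label{T8}\
\begin{enumerate}
\item If $0\le q\le4$, then $F_{n,q}$ is dissipative for every $n$.
\item If $q>4$ and $n$ is large enough, then $\Ev F_{n,q}$ has a root off the
imaginary axis, and $F_{n,q}$ has a root with positive real part.
\end{enumerate}
\end{theorem}

Theorem \ref{T8} is proved in Section \ref{Core}. Theorems
\ref{T4}--\ref{T7} are deduced in Section \ref{Reg}.

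The route of \cite{Ka1} passes to limiting entire functions and returns
through their Jensen polynomials. The return needs the theorems of Jensen and
Csordas--Williamson and the Hermite--Biehler theory for functions of exponential
type. The limiting functions themselves are treated by P\'olya's theorem on
monotone densities for $q\le2$, by an explicit formula and Rouch\'e's theorem
for $q=4$, and by Wright's complex asymptotics for $q>4$. None of this is needed
here. For $q\le4$ we keep $n$ fixed, start from $F_{n,0}=(1+t)^n$, and show that
no root can reach the imaginary axis as $q$ grows. For $q>4$ we integrate by
parts twice on the real line.

\section{THE EXPLICIT FORMULAS\\ FOR BALLS, CUBES AND CYLINDERS.}

The formulas of this section are known and appear in \cite{Ka1}. We derive
them for completeness.

\paragraph{Two general identities.}
The section of $V\times0^q+tB^{n+q}$ at height $y\in\R^q$, $|y|\le t$, is
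$V+\sqrt{t^2-|y|^2}\,B^n$. Slicing the ball $tB^{k+q}$ in the same way gives
$\omega_k\int_{|y|\le t}(t^2-|y|^2)^{k/2}dy=\omega_{k+q}t^{k+q}$. Hence
\begin{equation}\label{amb}
M_{V\times0^q}(t)=\sum_{k=0}^n\frac{\omega_{k+q}}{\omega_k}\,m_k(V)\,t^{k+q}.
\end{equation}
Since $\omega_{j+2}=2\pi\omega_j/(j+2)$, we also have
\begin{equation}\label{Wom}
(2l+1)!!\,\omega_{2l+1}=2(2\pi)^l,\qquad
W^p_{\partial V}(t)=\frac2{\omega_p}\sum_l
\frac{\omega_{2l+p}}{\omega_{2l+1}}\,m_{2l+1}(V)\,t^{2l}.
\end{equation}

\paragraph{Balls.}
Clearly $M_{B^n}(t)=\omega_n(1+t)^n$, and therefore
\begin{equation}\label{sph}
W^\infty_{\partial B^{n+1}}(t)=(n+1)\,\omega_{n+1}\sum_{l=0}^{[n/2]}
\frac{n!}{2^l\,l!\,(n-2l)!}\,t^{2l}.
\end{equation}
As $\gamma_k(q)=\omega_{k+q}/(\omega_k\omega_q)$, formula \eqref{amb} and then
\eqref{Wom}, with $2l+1=k+q$, give
\begin{align}
M_{B^n\times0^q}(t)&=\omega_n\omega_q\,t^qF_{n,q}(t),\label{MB}\\
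W^p_{\partial(B^n\times0^q)}(t)&=
\frac{2\omega_n\omega_{p+q-1}}{\omega_p}\,t^{q-1}\;\Ev F_{n,p+q-1}(t)
\qquad(q\text{ odd}).\label{WB}
\end{align}
For $q>0$, Euler's beta integral shows that $\gamma_k$ is the $k$-th moment of
the function $\varphi(\xi)=q\,\xi(1-\xi^2)^{q/2-1}$ on $(0,1)$. Thus
\begin{equation}\label{int}
F_{n,q}(t)=\int_0^1(1+t\xi)^n\varphi(\xi)\,d\xi.
\end{equation}

\paragraph{Cubes.}
The points of $Q^n+tB^n$ at which exactly $k$ prescribed coordinates exceed $1$
in modulus fill the volume $2^{n-k}\omega_kt^k$. Together with \eqref{amb}, this
gives
\begin{equation}\label{MQ}
M_{Q^n\times0^q}(t)=\sum_{k=0}^n\binom nk2^{n-k}\omega_{k+q}\,t^{k+q},
\qquad q=0,1.
\end{equation}
Put $a=\sqrt{\pi/2}$ and $L_n(t)=(1+at)^n$. By the first identity in
\eqref{Wom},
\begin{equation}\label{WQ}
at\,W^\infty_{\partial Q^{n+1}}(t)=2^{n+1}\;\Od L_{n+1}(t),\qquad
W^\infty_{\partial(Q^n\times0)}(t)=2^{n+1}\;\Ev L_n(t).
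\end{equation}

\section{TWO LEMMAS ON THE ROOTS OF POLYNOMIALS:\\ PROOF OF THEOREM \ref{T1}.}
\label{Tools}

We use the continuity of roots in two standard forms. First, if polynomials of
bounded degree converge to $P\not\equiv0$, then each root of $P$ is a limit of
their roots. Second, if a continuous path of polynomials of one and the same
degree starts at a dissipative polynomial, and no polynomial of the path vanishes
on the imaginary axis, then all of them are dissipative.

\begin{lemma}\label{HB}
Let $P$ be a non-constant polynomial with positive coefficients and without roots
in $\re t>0$. Then all roots of $\Ev P$ and $\Od P$ lie on the imaginary axis.
If $P$ is dissipative, then $\Ev P$ and $\Od P$ are conservative.
\end{lemma}

\begin{lemma}\label{Lag}
Let $P(t)=\sum_{k=0}^da_kt^k$ have only negative roots, and let
$\alpha,\beta>0$. Then all roots of
\[
P_\beta(t)=\sum_{k=0}^d\frac{a_k\,t^k}{\Gamma(\alpha k+\beta)}
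\]
are negative and simple. Consequently, if $W^\infty_{\partial V}$ is
conservative, then so is $W^p_{\partial V}$ for every $p$.
\end{lemma}

Lemma \ref{HB} is the easy half of the Hermite--Biehler theorem. Lemma
\ref{Lag} is a special case of Laguerre's theorem on multipliers, with the
multiplicities tracked. Both arguments are classical; see \cite{Lev}, Chapters
VII and VIII.

\pf{ of LEMMA \ref{HB}}
The roots $r_j$ of $P$ are symmetric about the real axis. They satisfy
$\re r_j\le0$, and not all are imaginary, because their sum is negative. Since
\[
|t-r_j|^2-|t+\bar r_j|^2=-4\re t\,\re r_j,
\]
we get $|P(t)|>|P(-t)|$ for $\re t>0$. So $P(t)\pm P(-t)\ne0$ whenever
$\re t\ne0$.

Let $P$ be dissipative. At a multiple root $t$ of $P(t)\pm P(-t)$ we would have
$(P'/P)(t)+(P'/P)(-t)=0$. This is impossible, as $P'/P=\sum(t-r_j)^{-1}$ has
positive real part on the imaginary axis.\done

\pf{ of LEMMA \ref{Lag}}
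For $b>0$ put $D_bP=\alpha tP'+bP$. This operator multiplies $a_k$ by
$\alpha k+b$. Let $P$ have degree $d$ and distinct roots $r_1<\dots<r_s<0$. In
$D_bP$ each of them has its multiplicity lowered by one, which accounts for $d-s$
roots. Rolle's theorem for $|t|^{b/\alpha}P(t)$ gives a further root in each of
the $s$ intervals $(r_1,r_2),\dots,(r_s,0)$. So all roots of $D_bP$ are negative,
and the new ones are simple.

Gauss's formula $1/\Gamma(z)=\lim z(z+1)\cdots(z+N)/(N!\,N^z)$ gives
\[
P_\beta(t)=\lim_{N\to\infty}\frac1{N!\,N^\beta}
\big(D_\beta D_{\beta+1}\cdots D_{\beta+N}P\big)(N^{-\alpha}t).
\]
As $P_\beta(0)\ne0$, the roots of $P_\beta$ are negative, for every $\beta>0$.
They are simple because $P_\beta=D_\beta\cdots D_{\beta+d-1}P_{\beta+d}$, and no
multiple root survives $d$ steps.

For the last assertion write $W^\infty_{\partial V}(t)=P(t^2)$ and take
$\alpha=1$, $\beta=\frac p2+1$. Then
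$W^p_{\partial V}(t)=\Gamma(\beta)P_\beta(t^2/2)$.\done

\pf{ of THEOREM \ref{T1}}
Since $M_V(0)\ne0$, the set $V$ is solid, so $M_V$ has positive coefficients.
Apply Lemma \ref{HB} and \eqref{odd}.\done

\section{THE FORCED OSCILLATOR AND THE THRESHOLD $q=4$:\\ PROOF OF THEOREM \ref{T8}.}
\label{Core}

Throughout this section $\lambda=q/2>0$. We parametrize the upper imaginary
half-axis by $t=i\tan x$.

\begin{lemma}\label{ODE}
On $0<x<\pi/2$ the function $Y(x)=\sin^\lambda x\,\cos^nx\;F_{n,q}(i\tan x)$
satisfies
\begin{equation}\label{eq}
Y''+\Big((n+\lambda)^2-\frac{\lambda(\lambda+1)}{\sin^2x}\Big)Y
=-q\,\sin^{\lambda-2}x\,\cos^nx .
\end{equation}
\end{lemma}

\begin{lemma}\label{En}
Let $U$ and $g$ be real $C^1$ functions on an interval $(0,b)$, with
\[
U'>0,\qquad g>0,\qquad g'\le0.
\]
Let $Y=u+iv$ solve $Y''+UY=-g$. Suppose that $u>0$ near $0$, that $v/u\to0$ as
$x\to0$, and that $v\not\equiv0$. Then none of the functions $h=\kappa v-u$,
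$\kappa\in\R$, has a multiple zero in $(0,b)$, and $Y$ has no zero there.
\end{lemma}

The left side of \eqref{eq} is the normal form of the ultraspherical equation,
and the proof of Lemma \ref{En} is a variant of Sonine's energy argument; see
\cite{Sz}, Sections 4.7 and 7.31. A related sign problem, for the inhomogeneous
Bessel equation, was studied by J.\,Steinig \cite{St}.

\pf{ of LEMMA \ref{ODE}}
Write $s=\sin x$, $c=\cos x$ and $a_k=\binom nk\gamma_k$, so that
$Y=\sum i^ka_k\,s^{k+\lambda}c^{n-k}$. Direct differentiation gives
\[
(s^\alpha c^\beta)''+(\alpha+\beta)^2s^\alpha c^\beta
=\alpha(\alpha-1)s^{\alpha-2}c^\beta+\beta(\beta-1)s^\alpha c^{\beta-2}.
\]
Also $(k+\lambda)(k+\lambda-1)-\lambda(\lambda+1)=(k-1)(k+q)$. So the left side
of \eqref{eq} equals
\[
\sum_{k=0}^ni^ka_k\Big[(k-1)(k+q)\,s^{k+\lambda-2}c^{n-k}
+(n-k)(n-k-1)\,s^{k+\lambda}c^{n-k-2}\Big].
\]
From $\gamma_{k+2}/\gamma_k=(k+2)/(k+q+2)$ we get
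\[
(k+1)(k+q+2)\,a_{k+2}=(n-k)(n-k-1)\,a_k.
\]
Hence the second term with index $k$ cancels the first term with index $k+2$;
for $k=n-1,n$ the second term is zero. Only the first terms with $k=0$ and $k=1$
remain. They are $-q\,s^{\lambda-2}c^n$ and $0$.\done

\pf{ of LEMMA \ref{En}}
We have $v''+Uv=0$ and $h''+Uh=g$, and $h<0$ near $0$. Suppose that
$h(x_1)=h'(x_1)=0$. Then $h''(x_1)=g(x_1)>0$, so $h>0$ just to the left of $x_1$.
Hence there is $x_0\in(0,x_1)$ with $h(x_0)=0$ and $h>0$ on $(x_0,x_1)$. On this
interval the energy
\[
H=h'^2+Uh^2-2gh\qquad\text{satisfies}\qquad H'=U'h^2-2g'h>0.
\]
But $H(x_0)=h'(x_0)^2\ge0=H(x_1)$, a contradiction.

Now suppose that $Y(x_1)=0$. Then $v'(x_1)\ne0$, because $v$ is a non-trivial
solution of the homogeneous equation. For $\kappa=u'(x_1)/v'(x_1)$ the function
$h$ has a multiple zero at $x_1$, which we have just excluded.\done

\pf{ of Statement 1 of THEOREM \ref{T8}}
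Let $0<q\le4$. The coefficient of $Y$ in \eqref{eq} has positive derivative on
$(0,\pi/2)$. The function $g=q\sin^{\lambda-2}x\cos^nx$ is positive, and it
decreases \emph{because $\lambda\le2$}. The conditions of Lemma \ref{En} on $u$
and $v$ hold since $F_{n,q}(0)=1$ and $F_{n,q}'(0)>0$. Therefore
$F_{n,q}(iy)\ne0$ for $y>0$. The same is true for $y<0$, by conjugation, and for
$y=0$.

So, as $q$ runs from $0$ to $4$, the polynomial $F_{n,q}$ keeps the degree $n$
and never vanishes on the imaginary axis. It starts at $(1+t)^n$, and hence
stays dissipative.\done

\pf{ of Statement 2 of THEOREM \ref{T8}}
By \eqref{int}, the real polynomials $C_n(z)=\Ev F_{n,q}(iz/n)$ converge to
\[
C(z)=\int_0^1\varphi(\xi)\cos z\xi\,d\xi
\]
locally uniformly in $\mathbb C$, and so their derivatives converge too. For
$q>4$ we have $\varphi(1)=\varphi'(1)=0$ and $\varphi'(0)=q$, and $\varphi''$ is
integrable. Two integrations by parts and the Riemann--Lebesgue lemma give
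\begin{equation}\label{as}
x^2C(x)=-q-\int_0^1\varphi''(\xi)\cos x\xi\,d\xi\ \longrightarrow\ -q,
\qquad x\to+\infty.
\end{equation}

Suppose that $C_n$ has only real roots $r_j$, for infinitely many $n$. For these
$n$ the identity $(C_n'/C_n)'=-\sum(x-r_j)^{-2}$ gives Laguerre's inequality
$C_nC_n''\le C_n'^2$ on $\R$. In the limit $CC''\le C'^2$. By \eqref{as}, $C$
has no zeros on some half-line $x>x_0$, so $\log|C|$ is concave there. In
particular
\[
C(2x)^2\ge|C(x)\,C(3x)|\qquad\text{for large }x.
\]
Multiplying by $x^4$ and using \eqref{as}, we obtain $q^2/16\ge q^2/9$, which is
false.

Thus $\Ev F_{n,q}$ has a root off the imaginary axis for all large $n$. By Lemma
\ref{HB}, $F_{n,q}$ then has a root with positive real part.\done

\section{REGULAR CONVEX SETS AND FLAT ELLIPSOIDS:\\ PROOF OF THEOREMS
\ref{T4}--\ref{T7}.}\label{Reg}

\pf{ of THEOREM \ref{T4}}
For the ball, $M_{B^n}=\omega_n(1+t)^n$. For the cube ($q=0$) and its cylinder
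($q=1$), use \eqref{MQ} and Lemma \ref{Lag} with $P=(2+\sqrt\pi\,t)^n$,
$\alpha=\frac12$, $\beta=\frac q2+1$.

By \eqref{MB}, $t^{-1}M_{B^n\times0}=2\omega_nF_{n,1}$, which is dissipative by
Theorem \ref{T8}. Formula \eqref{int} shows that $F_{n,1}>0$ on $\R$ for even
$n$, and that $F_{n,1}'>0$ on $\R$ for odd $n$. So at most one of the $n$ roots,
counted with multiplicity, is real.\done

\pf{ of THEOREM \ref{T5}}
In Statement 1 it suffices, by Lemma \ref{Lag}, to take $p=\infty$. The two
cubic surfaces are covered by \eqref{WQ} and Lemma \ref{HB}. For the sphere,
\eqref{sph} shows that $x^nW^\infty_{\partial B^{n+1}}(i/x)$ is a constant
multiple of the Hermite polynomial $e^{x^2/2}(d/dx)^ne^{-x^2/2}$. The latter has
$n$ distinct real roots by Rolle's theorem.

By \eqref{WB}, $W^p_{\partial(B^n\times0)}=2\omega_n\,\Ev F_{n,p}$. So
Statement 2 follows from Statement~1 of Theorem \ref{T8} and Lemma
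\ref{HB}.\done

\pf{ of THEOREMS \ref{T6} and \ref{T7}}
Let $K=B^n\times0^q$ with $n$ large. Combine Statement 2 of Theorem \ref{T8}
with \eqref{MB} and \eqref{WB}. If $q\ge5$, then $M_K$ has a root with positive
real part. If $q$ is odd and $p+q-1\ge5$, then $W^p_{\partial K}$ has a root off
the imaginary axis. The case $q=1$ of the latter is Theorem \ref{T6}.

Next, $K\subset E_{n,q,\varepsilon}\subset K+\varepsilon B^{n+q}$, so
\[
M_K(t)\le M_{E_{n,q,\varepsilon}}(t)\le M_K(t+\varepsilon),\qquad t\ge0.
\]
Hence $M_{E_{n,q,\varepsilon}}\to M_K$ coefficientwise as $\varepsilon\to0$, and
then $W^p_{\partial E_{n,q,\varepsilon}}\to W^p_{\partial K}$ by \eqref{W}.
Theorem \ref{T7} follows from the continuity of roots.\done

\section{SMALL DIMENSIONS:\\ PROOF OF THEOREMS \ref{T2} AND \ref{T3}.}\label{Low}

We again deform the polynomial to $(1+t)^n$. Conditions of the type \eqref{rho}
below are known to imply stability; see A.\,V.\,Lipatov and N.\,I.\,Sokolov
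\cite{LS}, and O.\,M.\,Katkova and A.\,M.\,Vishnyakova \cite{KV}. We verify
directly the case we need.

\pf{ of THEOREM \ref{T2}}
The polynomials $P_\tau(t)=\sum\binom nk\mu_k^\tau t^k$, $0\le\tau\le1$, join
$(1+t)^n$ to $M_V$. It suffices to show that $P_\tau(iy)\ne0$ for $y>0$. Put
$b_k=\binom nk\mu_k^\tau y^k$ for $0\le k\le n$ and $b_k=0$ otherwise, and let
$\rho_k=b_{k+2}/b_k$ for $0\le k\le n$. Then
\begin{equation}\label{rho}
\rho_k\le\tfrac49\,\rho_{k-1},\qquad 1\le k\le n.
\end{equation}
Indeed, $\rho_{n-1}=\rho_n=0$. For $k\le n-2$ put $k'=n-1-k$. Then $k+k'\le8$,
and \eqref{AF} gives
\[
\frac{\rho_{k-1}}{\rho_k}\ge\Big(1+\frac2k\Big)\Big(1+\frac2{k'}\Big)
\ge\Big(1+\frac2{\sqrt{kk'}}\Big)^2\ge\frac94 .
\]

Let $j$ be the least index with $\rho_j\le\frac23$, and put $A=b_{j+2}/b_j$ and
$B=b_{j-2}/b_j$. Then $A\le\frac23$. If $j\le1$, then $B=0$. If $j\ge2$, then
\eqref{rho} gives
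\[
B=\frac1{\rho_{j-2}}\le\frac4{9\rho_{j-1}}<\frac23,\qquad
AB=\frac{\rho_j}{\rho_{j-2}}\le\frac{16}{81}.
\]
In both cases $(\frac23-A)(\frac23-B)\ge0$ yields
$A+B\le\frac23+\frac32AB\le\frac{26}{27}$. By \eqref{rho}, the sequences
$b_{j+2},b_{j+4},\dots$ and $b_{j-2},b_{j-4},\dots$ do not increase. Therefore
\begin{align*}
\re\big(i^{-j}P_\tau(iy)\big)
&=b_j-(b_{j+2}-b_{j+4}+\cdots)-(b_{j-2}-b_{j-4}+\cdots)\\
&\ge b_j(1-A-B)>0.
\end{align*}
\done

\pf{ of THEOREM \ref{T3}}
By Lemma \ref{Lag} it suffices to take $p=\infty$. As a polynomial in $s=t^2$,
$W^\infty_{\partial V}$ has positive coefficients. For $n=2,3$ it is linear. For
$n=4$ and $n=5$ it equals
\[
5\mu_1+30\mu_3s+15\mu_5s^2\qquad\text{and}\qquad 6\mu_1+60\mu_3s+90\mu_5s^2
\]
respectively. By \eqref{AF}, $\mu_3^2\ge\mu_1\mu_5$, so both discriminants are
positive. In every case the roots in $s$ are negative and simple.\done

\section{CONCLUDING REMARKS.}

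\textbf{1.} The number $4$ now has a visible source. The force in \eqref{eq}
decreases on the whole interval $(0,\pi/2)$ exactly when $q\le4$. By Statement~2
of Theorem \ref{T8}, the energy argument loses nothing in the range of $q$.

\medskip\noindent
\textbf{2.} Lemma \ref{En} also yields the two conjectures on Fox--Wright
functions stated in Section 13 of \cite{Ka1}. Let $0\le\lambda\le2$,
$q=2\lambda$, and $\Phi(z)=\sum_{k\ge0}\gamma_kz^k/k!$. The first conjecture says
that all zeros of $\Phi$ have negative real part. The second concerns the series
$\sum_l t^l/\big(\Gamma(l+\frac12)\Gamma(l+1+\lambda)\big)$, which at $t=z^2/4$
is a constant multiple of $\Ev\,\Phi(z)$. It amounts to saying that all zeros of
$\Ev\,\Phi$ are imaginary and simple.

For $\lambda=0$ we have $\Phi=e^z$, and both are clear. Let $\lambda>0$. By
\eqref{int}, $F_{n,q}(z/n)\to\Phi(z)$ locally uniformly. By Theorem \ref{T8},
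Lemma \ref{HB} and Hurwitz's theorem, $\Phi$ has no zeros in $\re z>0$, and
$\Ev\,\Phi$ has none off the imaginary axis. Both equal $1$ at the origin. The
coefficients $a_k=\gamma_k/k!$ satisfy $(k+1)(k+q+2)a_{k+2}=a_k$, so
$Y(x)=x^\lambda\Phi(ix)$ solves
\[
Y''+\Big(1-\frac{\lambda(\lambda+1)}{x^2}\Big)Y=-q\,x^{\lambda-2},\qquad x>0.
\]
By Lemma \ref{En}, $Y$ has no zeros and $\re Y=x^\lambda\,\Ev\,\Phi(ix)$ has no
multiple zeros. This proves both conjectures.

The function $\Ev\,\Phi$ is of hypergeometric type ${}_1F_2$. The zeros of such
functions are studied by partial fractions and Sturm's comparison theorems in
\cite{CCP}, and we claim no priority for the assertion about it.

\begin{thebibliography}{HHS}
\bibitem[CCP]{CCP} Y.-K. Cho, S.-Y. Chung, Y. W. Park. \emph{Partial fraction
expansions and zeros of Hankel transforms.} arXiv:2311.04385.
\bibitem[HH1]{HH1} M. Henk, M. A. Hern\'andez Cifre. \emph{Notes on the roots of
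Steiner polynomials.} arXiv:math/0703373.
\bibitem[HH2]{HH2} M. Henk, M. A. Hern\'andez Cifre. \emph{On the location of
roots of Steiner polynomials.} Bull. Braz. Math. Soc. \textbf{42} (2011),
153--170.
\bibitem[HHS]{HHS} M. Henk, M. A. Hern\'andez Cifre, E. Saor\'{\i}n.
\emph{Steiner polynomials via ultra-logconcave sequences.} arXiv:1112.4741.
\bibitem[KV]{KV} O. M. Katkova, A. M. Vishnyakova. \emph{A sufficient condition
for a polynomial to be stable.} J. Math. Anal. Appl. \textbf{347} (2008), 81--89.
\bibitem[Ka1]{Ka1} V. Katsnelson. \emph{On H.\,Weyl and H.\,Minkowski
polynomials.} arXiv:math/0702139.
\bibitem[Ka2]{Ka2} V. Katsnelson. \emph{On H.\,Weyl and J.\,Steiner
polynomials.} arXiv:0803.2346.
\bibitem[Lev]{Lev} B. Ya. Levin. \emph{Distribution of Zeros of Entire
Functions.} Revised ed., Amer. Math. Soc., 1980.
\bibitem[LS]{LS} A. V. Lipatov, N. I. Sokolov. \emph{On some sufficient
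conditions for stability and instability of linear continuous stationary
systems.} Avtomat. i Telemekh. 1978, no.~9, 30--37.
\bibitem[Sch]{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski
Theory.} 2nd ed., Cambridge Univ. Press, 2014.
\bibitem[St]{St} J. Steinig. \emph{The sign of Lommel's function.} Trans. Amer.
Math. Soc. \textbf{163} (1972), 123--129.
\bibitem[Sz]{Sz} G. Szeg\H{o}. \emph{Orthogonal Polynomials.} 4th ed., Amer.
Math. Soc., 1975.
\end{thebibliography}

\end{document}
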